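\documentclass[11pt]{article}
\usepackage{natbib,amsmath,amsthm,amssymb,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\d}{\,\mathrm{d}}

\title{One price for every battle:\\ A short proof for lobbying as a contest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Langtry's model of lobbying, a government sells some policy decisions to interest groups and wins all the others with certainty. We give a short proof of the full characterisation of equilibrium. It rests on one identity, which compares the harmfulness of a law with twice the shadow value of political capital. This comparison gives the quantity of deals, their price and the absence of lobbying together. The argument also corrects the original derivation of the price and shows that the equilibria exist, once ties in bargaining are treated explicitly.
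\end{abstract}

A government that cannot afford all of its fights can sell some of them to pay for the rest. The main result of \citet[Proposition 2]{langtry} says how far this goes. If bad laws do little harm, the government sells them all. Otherwise it sells just enough to deter every remaining opponent, and each buyer pays its whole valuation.

The original proof is organised around the ratio of the government's capital to the stakes still being contested. It solves the contests in terms of this ratio, computes both sides' reservation prices in each of two regimes, and rules out one regime at a time. The price of a deal must then be found on the boundary between them, where the government's payoff has a kink.

We work instead with the shadow value of capital, $\lambda$. Suppose a law is worth $1$ to an interest group and $\alpha$ to the government. Selling it, rather than winning it outright, saves one unit of capital and raises at most one more. So the government compares $2\lambda$ with $\alpha$. A one-line identity shows that $2\lambda>\alpha$ leads to a deal even when the fight would not be won outright. But if every law is sold, capital is left over and $\lambda=1$. For $\alpha>2$ this forces $2\lambda\leq\alpha$. Capital is then cheap enough that every opponent is deterred, and no law is sold below its full value. Reservation prices under partial deterrence never need to be computed, and the kink needs no separate treatment. \\

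\noindent \textbf{Related Literature.}
The model and the result are due to \citet{langtry}, whose proof is the only earlier one we know. So are the use of a Lagrange multiplier to value deals and the insight that scarce capital leaves room for them. Our contribution is the identity \eqref{eq:key}, and the use of the bargaining stage to determine the multiplier. References to that paper are to its arXiv version, and we assume none of its results.

The other ingredients are standard. The contest is that of \citet{tullock}, whose leader--follower version was solved by \citet{leininger} and \citet{linster}. Splitting an allocation problem into independent pieces with a multiplier follows \citet{everett}. That costly conflict opens a range of acceptable settlements is familiar from \citet{fearon}.

\section{Model}
A government holds political capital $K^G>0$. Each law $i\in I=[0,1]$ has its own interest group. Winning the law is worth $\pi_i$ to the group and $\alpha\pi_i$ to the government, where $\alpha>1$ and $\Pi=\int_I\pi_i\d i<\infty$. We take $\pi_i>0$.\footnote{A law with $\pi_i=0$ attracts no spending and no contribution, so it satisfies the conclusions trivially.} All functions are measurable. As the government's payoff ignores null sets, we identify outcomes that agree almost everywhere.

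\paragraph{Stage 1: Bargaining.} The government may concede law $i$ for a contribution $B_i>0$. Let $b_i^{min}$ be the least it would accept and $b_i^{max}$ the most the group would pay. There is a deal if $b_i^{min}<b_i^{max}$, and none if $b_i^{min}>b_i^{max}$. A tie may go either way, except that it leads to a deal when $\alpha=2$. The price is $B_i=f(b_i^{min},b_i^{max})\in[b_i^{min},b_i^{max}]$, for an arbitrary bargaining function $f$. Write $\B$ for the set of conceded laws, and set $B_i=0$ on $\B^c$. Total capital is $K^T=K^G+\int_I B_i\d i$.

\paragraph{Stage 2: Contests.} The government commits to a spending plan $K_i\geq0$ with $\int_I K_i\d i\leq K^T$. Each group then chooses its lobbying $L_i\geq0$.

\paragraph{Outcome of laws.} The government wins law $i$ with probability $p_i=0$ on $\B$, and $p_i=K_i/(K_i+L_i)$ on $\B^c$.\footnote{If a fair coin decides the case $K_i=L_i=0$, the group has no best reply to $K_i=0$. As in the original proof, we use the limiting outcome $L_i=p_i=0$ there.}

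\paragraph{Preferences.} Payoffs are
\[
u_i=(1-p_i)\pi_i-L_i-B_i, \qquad
u_G=K^T-\int_I\big[\alpha\pi_i(1-p_i)+K_i+L_i\big]\d i .
\]

\paragraph{Solving the game.} Second-stage play is subgame perfect, so $L_i$ always denotes the group's best reply. For $\lambda\geq1$, the government's Lagrangian is
\begin{equation}\label{eq:lag}
u_G+(\lambda-1)\Big(K^T-\int_I K_i\d i\Big)
=\lambda K^G-\alpha\Pi+\int_I\big[\lambda B_i+\alpha\pi_ip_i-L_i-\lambda K_i\big]\d i .
\end{equation}
Call $\lambda$ a \emph{shadow value} of a feasible plan if each $K_i$ maximises the integrand on the right, and $\lambda=1$ whenever capital is left unspent. Thus $\lambda=1+\mu$, where $\mu$ is a multiplier on the budget constraint.

A single deal changes no integral, so it leaves the government's allocation problem unchanged. As in \citet{langtry}, one multiplier therefore applies to every negotiation, whether or not it succeeds. Let $k_i$, $\ell_i$ and $q_i$ be the spending, lobbying and winning probability that maximise the integrand if law $i$ is contested. A deal makes the integrand $\lambda B_i$ and gives the group $\pi_i-B_i$. The two sides are therefore indifferent at
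\begin{equation}\label{eq:res}
\lambda b_i^{min}=\alpha\pi_iq_i-\ell_i-\lambda k_i, \qquad b_i^{max}=\pi_iq_i+\ell_i .
\end{equation}
In an \emph{equilibrium}, deals follow the Stage 1 rule with these prices, evaluated at some shadow value of the government's plan.

\subsection{Discussion}
Two points in the original treatment need care. The first is ties. Its bargaining formula awards every tie to a deal. Yet in the third case of the result all groups are tied and only some do deals, so that rule would leave the case vacuous. Our rule admits every equilibrium that the literal rule admits. Our statements about all equilibria therefore hold under both.

The second is the value of a contribution. The prices \eqref{eq:res} are those written in the proof of Remark 1 in Langtry's Online Appendix. The proof of Lemma 2(B) in that paper instead credits a contribution with $\mu B_i$ when the budget binds. This omits its direct effect on $u_G$ through $K^T$. With that term restored, the multiplier used there at the kink, $\mu=(\alpha-1)/2$, gives $b_i^{min}=\pi_i(\alpha-1)/(\alpha+1)$ rather than $\pi_i$. However, every $\mu\in[0,(\alpha-1)/2]$ is a multiplier at the kink. We allow all of them, and find that equilibrium selects $\mu=\alpha/2-1$. This does give the stated price.

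\section{Results}
\subsection{Second stage}
It is easiest to let the government choose its probability of winning. Each contest then becomes the maximisation of a quadratic.

\begin{lem}\label{lem}
(a) For each $\lambda\geq1$ there is $q\in(0,1]$ such that $q_i=q$, $k_i=\pi_iq^2$ and $k_i+\ell_i=\pi_iq$ for all $i$. If $2\lambda\leq\alpha+1$, then $q=1$.

(b) After any first stage, the government has a unique optimal plan. It is the only feasible plan that has a shadow value.
\end{lem}

Part (b) is the usual multiplier rule. It confirms that shadow values describe exactly the subgame perfect play.

\subsection{First stage}
Substituting $k_i+\ell_i=\pi_iq$ into \eqref{eq:res} gives the gain from a deal:
\begin{equation}\label{eq:key}
\lambda\,(b_i^{max}-b_i^{min})=(2\lambda-\alpha)\,\pi_iq+\ell_i .
\end{equation}
We need the prices themselves only when $q=1$. Then $k_i=\pi_i$ and $\ell_i=0$, so
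\begin{equation}\label{eq:prices}
b_i^{min}=(\alpha/\lambda-1)\,\pi_i, \qquad b_i^{max}=\pi_i .
\end{equation}
These two lines deliver the main result.

\begin{prop}[Langtry's Proposition 2]\label{prop}
Equilibria exist, and take the following form.
\begin{enumerate}
\item[(i)] If $\alpha\leq2$, every equilibrium has $(\alpha-1)\pi_i\leq B_i\leq\pi_i$ and $K_i=L_i=0$ for all $i$.
\item[(ii)] If $\alpha>2$ and $K^G\geq\Pi$, the only equilibrium is $(B_i,K_i,L_i)=(0,\pi_i,0)$ for all $i$.
\item[(iii)] If $\alpha>2$ and $K^G<\Pi$, the equilibria are exactly the outcomes with $(B_i,K_i,L_i)=(\pi_i,0,0)$ on $\B$, $(B_i,K_i,L_i)=(0,\pi_i,0)$ on $\B^c$, and
\begin{equation}\label{eq:budget}
\int_{\B^c}\pi_i\d i=K^G+\int_{\B}\pi_i\d i .
\end{equation}
\end{enumerate}
\end{prop}

The proof shows why bargaining power is irrelevant in (iii). Laws differ only in scale, so the government can sell some and keep others only if the gain from a sale is zero. The bargaining range then shrinks to the point $\pi_i$.

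\subsection{Extension: Separate Shadow Values}
The price in (iii) does depend on the model's use of one multiplier for all negotiations. Let $\pi_i=1$, $\alpha=3$ and $K^G=1/8$, and let $f$ pick the midpoint. Suppose half of the groups pay $3/4$ and the rest face $K_i=1$. The budget is exactly spent, and every $\lambda\in[1,2]$ is a shadow value. If the paying groups negotiate at $\lambda=2$, their range is $[1/2,1]$ by \eqref{eq:prices}, with midpoint $3/4$. If the others negotiate at $\lambda=1$, their range is empty. So a variant of the model with separate shadow values would allow $B_i<\pi_i$.

\section{Conclusion}
The three cases of the result are one comparison, between $2\lambda$ and $\alpha$. A government with capital to spare has $\lambda=1$, which explains the threshold $\alpha=2$. Above that threshold, a government short of capital has $\lambda=\alpha/2$, and its budget determines how much it sells.

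\appendix
\section{Proofs of Main Results}
Spending on a conceded law is costly and changes nothing, so $K_i=L_i=0$ on $\B$ throughout.

\subsection*{Lemma \ref{lem}}
\textbf{(a)} For $K_i>0$, the group's payoff is strictly concave in $L_i$, with derivative $\pi_iK_i/(K_i+L_i)^2-1$. Thus $K_i=\pi_i$ already deters all lobbying, and spending more is wasteful. Write $K_i=\pi_ip^2$ with $p\in[0,1]$. The best reply satisfies $K_i+L_i=\pi_ip$, so $p_i=p$ and
\[
\alpha\pi_ip_i-L_i-\lambda K_i=\pi_i\big[(\alpha-1)p-(\lambda-1)p^2\big].
\]
The unique maximiser is $q=1$ if $2\lambda\leq\alpha+1$, and $q=(\alpha-1)/(2\lambda-2)$ otherwise.

\textbf{(b)} As $\lambda$ rises from $1$, $q$ falls continuously from $1$ towards $0$. So total spending $q^2\int_{\B^c}\pi_i\d i$ is either affordable at $\lambda=1$, or equal to $K^T$ at some $\lambda>1$. Hence some feasible plan has a shadow value. Any such plan uniquely maximises its Lagrangian \eqref{eq:lag}, which equals $u_G$ at that plan and is at least $u_G$ at every feasible plan. It is therefore the unique optimum. \qed

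\subsection*{Proposition \ref{prop}}
Take an equilibrium. If every law is conceded, then $K^T>0$ is left unspent, so $\lambda=1$.

\textbf{Step 1.} \emph{Suppose $\alpha\leq2$.} As $\lambda\geq1$, the gain \eqref{eq:key} is non-negative, and it is positive if $\alpha<2$. So every law is conceded and $\lambda=1$. Then $q=1$, and \eqref{eq:prices} gives (i).

\textbf{Step 2.} \emph{Suppose $\alpha>2$.} If $\lambda>\alpha/2$, then \eqref{eq:key} is positive, every law is conceded and $\lambda=1$, a contradiction. So $\lambda\leq\alpha/2$. This gives $q=1$, and hence $K_i=\pi_i$ and $L_i=0$ on $\B^c$. By \eqref{eq:prices}, there are two possibilities.
\begin{itemize}
\item If $\lambda<\alpha/2$, then $b_i^{min}>b_i^{max}$. There are no deals, and feasibility requires $K^G\geq\Pi$.
\item If $\lambda=\alpha/2$, then $b_i^{min}=b_i^{max}=\pi_i$, so $B_i=\pi_i$ on $\B$. As $\lambda>1$, all capital is spent. This is \eqref{eq:budget}, or equivalently $2\int_\B\pi_i\d i=\Pi-K^G$.
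\end{itemize}
When $K^G\geq\Pi$, both make $\B$ null, which gives (ii).\footnote{If all ties go to a deal, $\lambda=\alpha/2$ is ruled out just as $\lambda>\alpha/2$ was, so $\B$ is empty.} When $K^G<\Pi$, only the second is possible, which gives the form in (iii).

\textbf{Step 3.} \emph{Existence.} In (i), take $\lambda=1$ and $B_i=f((\alpha-1)\pi_i,\pi_i)$. In (ii), take $\lambda=1$. In (iii), take $\lambda=\alpha/2$ and any $\B$ with $\int_\B\pi_i\d i=(\Pi-K^G)/2$; by continuity, some interval $[0,t]$ qualifies. In each case $q=1$ and the stated plan is feasible, and in (iii) it exhausts the budget. So $\lambda$ is a shadow value, and the plan is optimal by Lemma \ref{lem}(b). The deals obey the Stage 1 rule by \eqref{eq:prices}. \qed

\end{document}
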